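\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hp}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\n}{\mathbf n}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Time-periodic Yang--Mills fields]{Gap eigenvalues and time-periodic Yang--Mills fields on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the energy critical $SU(2)$ Yang--Mills equation on $\R\times\Hp^4$. Lawrie, Oh and Shahshahani found that the $SO(4)$-equivariant instantons $A_\la$ have a gap eigenvalue for large $\la$, and proposed that the corresponding oscillations are damped by radiation. We prove that damping fails once $SO(4)$ symmetry is no longer imposed. For every $\la$ above a threshold $\la_c<\sqrt{68}$, the instanton is the endpoint of a curve of smooth, finite energy, time-periodic solutions, and so is not asymptotically stable. These solutions minimize the energy at fixed angular momentum among $SU(2)$-invariant fields, and are orbitally stable in that class. We also construct stable rotating solutions of large amplitude. They persist when the boundary connection is flat and the class contains no static solution.
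\end{abstract}

\maketitle

\section{Introduction}

We consider the Yang--Mills equation $D^\mu F_{\mu\nu}=0$ on $\R\times\Hp^4$ with gauge group $SU(2)$. Under $SO(4)$-equivariance it reduces to
\begin{equation}\label{eq}
\psi_{tt}-\psi_{rr}-\coth r\,\psi_r+4\,\frac{(\psi-\frac12\psi^2)(1-\psi)}{\sinh^2r}=0,
\end{equation}
which has the energy minimizing static solutions
\[
Q_\la(r)=\frac{2\la^2\tanh^2(r/2)}{1+\la^2\tanh^2(r/2)},\qquad 0\le\la<\infty .
\]
We write $A_\la$ for the corresponding connections and call them instantons. Lawrie, Oh and Shahshahani \cite{LOS} proved that the linearization of \eqref{eq} at $Q_\la$ has spectrum $[\frac14,\infty)$ for $\la\le1$. For large $\la$ they found an additional eigenvalue $\mu_\la^2\in(0,\frac14)$, which tends to $0$ as $\la\to\infty$.

A gap eigenvalue gives a periodic solution of the linearized equation, and the main question left open in \cite{LOS} is what the nonlinearity does to it. The expected answer, for these instantons and for the harmonic maps studied alongside them, is radiative damping in the sense of Soffer and Weinstein \cite{SW}. An oscillation of frequency $\om$ generates all harmonics $n\om$. Those above the mass $\frac12$ carry energy to infinity, so the solution should slowly relax to the static one.

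In this paper we show that for the Yang--Mills equation itself this picture is false. Below $\mu_\la^2$ there is another eigenvalue, which is invisible in \eqref{eq} and whose eigenfunctions carry angular momentum. They belong to a symmetry class that is preserved by the flow and contains only fields of spin at most two. A rigid rotation of frequency $\om$ in this class has only the harmonics $0,\om,2\om$. If $2\om<\frac12$, none of them radiates.

\subsection{Invariant Yang--Mills fields on $\R\times\Hp^4$}
Identify $\mathfrak{su}(2)$ with $(\R^3,\times)$, with standard basis $\n_1,\n_2,\n_3$. Write $\hat a$ for the matrix of $v\mapsto a\times v$, and put $\Om=\hat\n_3$. Use polar coordinates $(r,\gamma)\in(0,\infty)\times SU(2)$ on $\Hp^4$. The form $\vartheta=\gamma\,d\gamma^{-1}=\sum\vartheta^i\n_i$ is invariant under right multiplication, and the metric is $dr^2+\frac14\sinh^2r\sum(\vartheta^i)^2$. In radial gauge, a right-invariant connection has the form
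\begin{equation}\label{ansatz}
A=A_0(t,r)\,dt+M(t,r)\vartheta,\qquad A_0\in\R^3,\quad M\in\R^{3\times3}.
\end{equation}
Its curvature has components $M'=\partial_rM$ and
\[
\Pi=D_tM,\qquad G=\tfrac14\sinh^3r\,A_0',\qquad B(M)=\cof M-M,
\]
where $D_t=\partial_t+\hat A_0$. Matrices carry the Hilbert--Schmidt product, and $M\wedge N=\sum M_i\times N_i$, the sum being over columns. By symmetric criticality \cite{Pa}, the Yang--Mills equation for \eqref{ansatz} is equivalent to
\begin{gather}
D_t\Pi-M''-\coth r\,M'+\frac{2}{\sinh^2r}\nabla|B|^2(M)=0,\label{ym}\\
G'=\sinh r\,M\wedge\Pi,\qquad D_tG=\sinh r\,M\wedge M'.\label{gauss}
\end{gather}
The first equation in \eqref{gauss} is the Gauss constraint. For $M=(1-\frac\psi2)I$ and $A_0=0$ we recover \eqref{eq}. Indeed, this connection is the transform by $\gamma$ of the equivariant connection $\frac\psi2\gamma^{-1}d\gamma$. Thus $A_\la$ is given by $M=m_\la I$, where
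\[
m_\la(r)=\frac1{1+\la^2\tanh^2(r/2)},\qquad b_\la=m_\la(\infty)=\frac1{1+\la^2}.
\]
We allow $\la=\infty$ as a boundary parameter, with $b_\infty=0$.

Throughout, $\|\cdot\|$ is the norm of $L^2(\sinh r\,dr)$. The energy of $u=(M,\Pi,G)$ is $\E=T+V$, where
\[
T=\frac12\|\Pi\|^2+2\Big\|\frac G{\sinh^2r}\Big\|^2,\qquad V=\frac12\|M'\|^2+2\Big\|\frac{B(M)}{\sinh r}\Big\|^2 .
\]
A \emph{state} is a triple $u$ of finite energy that satisfies the Gauss constraint and $M(\infty)=b_\la I$. Let $\X_\la$ be the class of states with $\dist(M(r),SO(3))\to0$ as $r\to0$. For $\la<\infty$ it contains the instanton $u_\la=(m_\la I,0,0)$. The distance on $\X_\la$ is the $L^2$ distance between curvatures,
\[
d(u,\tilde u)=\|M'-\tilde M'\|+\|\Pi-\tilde\Pi\|+\Big\|\frac{B(M)-B(\tilde M)}{\sinh r}\Big\|+\Big\|\frac{G-\tilde G}{\sinh^2r}\Big\| .
\]
By a \emph{solution} we mean a smooth solution of \eqref{ym}--\eqref{gauss} with locally bounded energy and $A_0(t,\infty)=0$, whose connection extends smoothly across $r=0$ after a gauge transformation.

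A left rotation of $\Hp^4$, combined with a constant gauge transformation, acts on $\X_\la$ by
\[
R\cdot u=(RMR^{-1},R\Pi R^{-1},RG),\qquad R\in SO(3).
\]
The angular momentum about $\n_3$ is
\[
J(u)=\int_0^\infty\langle\Pi,[\Om,M]\rangle\sinh r\,dr .
\]
We set $E_\la=1-3b_\la^2+2b_\la^3$, which is the energy of $u_\la$ when $\la<\infty$. Finally, let
\[
e_\la(j)=\inf\{\E(u):u\in\X_\la,\ J(u)=j\},
\]
and let $\M_{\la,j}$ be the set of minimizers.

\subsection{Main results}
The spin one part of the linearization at $u_\la$ is governed by the operator
\begin{equation}\label{L}
L_\la=-\partial_r^2+\frac14+\frac{\frac34+8m_\la^2-4(1-m_\la)(\cosh r-1)}{\sinh^2r}
\end{equation}
on $L^2(0,\infty)$. Let $\nu_\la^2$ be the bottom of its spectrum.

\begin{thm}\label{t:spec}
The function $\nu_\la\in(0,\frac12]$ is continuous and nonincreasing in $\la$, and $\nu_0=\frac12$. Where $\nu_\la<\frac12$, it is strictly decreasing and $\nu_\la^2$ is a simple isolated eigenvalue. Moreover
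\[
\nu_\la^2<\frac4{\la^2-4}\qquad\text{for }\la>2,
\]
and $\nu_\la<\mu_\la$ whenever the equivariant gap eigenvalue $\mu_\la^2$ exists. In particular there is a unique $\la_c$ with $\nu_{\la_c}=\frac14$, and $\la_c<\sqrt{68}$.
\end{thm}

Our main theorem says that past $\la_c$ this eigenvalue gives rise to exact nonlinear oscillations.

\begin{thm}\label{t:main}
Let $\la_c<\la<\infty$. There is $j_0>0$ such that for $0<j<j_0$ the set $\M_{\la,j}$ is a single orbit $\{e^{\theta\Om}\cdot u_j:\theta\in\R\}$, and the following hold.
\begin{enumerate}
\item[(i)] For some $\om_j=\nu_\la+O(\sqrt j)$, the curve $u_j(t)=e^{\om_jt\Om}\cdot u_j$ is a solution. It defines a smooth, finite energy, time-periodic Yang--Mills connection on all of $\R\times\Hp^4$.
\item[(ii)] This connection is not gauge equivalent to a time-independent one.
\item[(iii)] $\E(u_j)=E_\la+\nu_\la j+O(j^{3/2})$, and $\sup_td(u_j(t),u_\la)\to0$ as $j\to0$.
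\end{enumerate}
The electric energy of $u_j(t)$ in a large ball is a positive constant. Hence $A_\la$ is not asymptotically stable under the Yang--Mills flow, even in the sense of local convergence modulo gauge.
\end{thm}

\begin{rem}
The threshold $\nu_\la=\frac14$ is where the second harmonic meets the continuous spectrum. It is sharp for the binding of angular momentum to leading order. For $0<\la\le\la_c$, Lemmas \ref{l:chart} and \ref{l:quad} give $\E-E_\la\ge(\frac14-o(1))|J|$ near $u_\la$, and $\frac14$ is the cost at which spin two waves carry angular momentum away.
\end{rem}

The next theorem is not a bifurcation result. The range of angular momenta is independent of $\la$, and the flat boundary condition is included.

\begin{thm}\label{t:large}
There are absolute constants $\delta,C>0$ such that for $\delta^{-1}\le\la\le\infty$ and $0<j\le\delta$, the set $\M_{\la,j}$ is nonempty and compact. Each $u\in\M_{\la,j}$ generates a solution $e^{\om t\Om}\cdot u$ with
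\[
0<\om\le C(\la^{-1}+j^{1/3}).
\]
If $\la<\infty$, it is not gauge equivalent to a time-independent connection.
\end{thm}

\begin{rem}
The class $\X_\infty$ contains no static solution. In the variable $s=\log\tanh(r/2)$, a static solution obeys $M_{ss}=2\nabla|B|^2$ and $|M_s|=2|B|$. Then $M=0$ at $s=0$ forces $M\equiv0$. Thus in $\X_\infty$ rotation produces solitons, with energy above that of the Euclidean instanton, where none exist at rest.
\end{rem}

Finally, the failure to relax is robust.

\begin{thm}\label{t:stab}
\begin{enumerate}
\item[(i)] Let $\la,j$ be as in Theorem \ref{t:main} or Theorem \ref{t:large}. For every $\e>0$ there is $\eta>0$ such that any solution with $d(u(0),\M_{\la,j})<\eta$ satisfies $d(u(t),\M_{\la,j})<\e$ on its whole interval of existence.
\item[(ii)] If a solution in $\X_\la$ satisfies
\begin{equation}\label{trap}
\E-E_\la<\tfrac14|J|,
\end{equation}
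then there are $R,c>0$ such that $\int_0^R|\Pi(t)|^2\sinh r\,dr\ge c$ on its whole interval of existence.
\end{enumerate}
\end{thm}

For $\la_c<\la<\infty$, condition \eqref{trap} defines an open subset of $\X_\la$ with the instanton on its boundary.

\begin{rem}
Our solutions are not $SO(4)$-equivariant, so we make no claim about the stability of $Q_\la$ within \eqref{eq}. Theorem \ref{t:stab} concerns invariant perturbations only. We do not prove global regularity for the perturbed solutions. The solutions in Theorems \ref{t:main} and \ref{t:large} are of course global.
\end{rem}

\begin{rem}
Spatially localized periodic solutions of real nonlinear wave equations are generally destroyed by radiation; see \cite{Si,SW,BC,GGSZ}. For Yang--Mills fields on $\R^{1+3}$ they are ruled out by \cite{Co,GS}. Earlier nonlinear stability results for the equivariant models on hyperbolic space, such as \cite{LOS1,LOS2}, concern regimes without a gap eigenvalue.

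Several ideas used here come from elsewhere. Stabilization by a conserved charge goes back to $Q$-balls \cite{Co2}, and underlies $Q$-lumps \cite{Le} and dyonic instantons \cite{LT}, both of which need an added potential or scalar field. The stability argument is that of Cazenave and Lions \cite{CL}. Bifurcation from a linear bound state is familiar from \cite{RW}. Invariance under one $SU(2)$ factor of $SO(4)$ has been used to construct rotating solutions in five-dimensional gravity \cite{DHS}.
\end{rem}

\subsection{Brief outline of the paper}
Section \ref{s:pre} contains the basic inequalities and a compactness lemma. Theorem \ref{t:spec} is proved in Section \ref{s:spec}. In Section \ref{s:rot} we show that every minimizer generates a smooth rotating solution. In Section \ref{s:ex} we construct the minimizers and prove Theorems \ref{t:main}, \ref{t:large} and \ref{t:stab}.

\section{Preliminaries}\label{s:pre}

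We write $\E(u;r_1,r_2)$ for the energy in $r_1<r<r_2$, and $J_R(u)$ for the integral defining $J$ restricted to $r<R$.

\subsection{Basic properties of states}
We have $B=\nabla W$, where $W(M)=\det M-\frac12|M|^2$. Also $B(R_1MR_2)=R_1B(M)R_2$ for $R_1,R_2\in SO(3)$, and
\[
B(\operatorname{diag}(x,y,z))=\operatorname{diag}(yz-x,\ zx-y,\ xy-z).
\]
If $B(M)=0$ then $M^TM=(\det M)I$, so the zero set of $B$ is $\{0\}\cup SO(3)$. Since $(zx-y)^2+(xy-z)^2\ge(|x|-1)^2(y^2+z^2)$, we also have $|B(M)|\to\infty$ as $|M|\to\infty$. For symmetric $\sigma$,
\begin{equation}\label{linB}
B(mI+\sigma)=(m^2-m)I+m(\tr\sigma)I-(1+m)\sigma+\cof\sigma .
\end{equation}

\begin{lem}\label{l:basic}
Let $u$ be a state. The following hold, with constants depending only on an upper bound for $\E(u)$.
\begin{enumerate}
\item[(i)] $|M|\le C$, $\ |G|^2\le CT(u)(\cosh r-1)$, and $|B(M(r))|^2\le C\E(u;0,r)$. For $r\ge1$, $|M-b_\la I|\le Ce^{-r/2}$.
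\item[(ii)] Either $u\in\X_\la$, or $M(r)\to0$ as $r\to0$. If $u\in\X_\la$, then
\begin{gather}
\E(u)=E_\la+T(u)+\frac12\Big\|M'-\frac{2B(M)}{\sinh r}\Big\|^2,\label{bog}\\
\E(u;0,R)\ge1+2W(M(R)).\label{bogloc}
\end{gather}
\item[(iii)] For $R\ge0$,
\begin{equation}\label{Jtail}
|J(u)-J_R(u)|\le4\,\E(u;R,\infty).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
We have $\int|B||M'|\,dr\le V/2$. Since $|B|\ge1$ outside a compact set, $M$ is bounded. Thus $|\partial_r|B|^2|\le C|B||M'|$, and $\int_0^1|B|^2\,dr/r<\infty$ gives the bound on $B$. This implies the alternative in (ii). The constraint shows that $G(0)$ exists, and it vanishes because the energy is finite. The remaining bounds in (i) follow from Cauchy--Schwarz.

Completing the square gives \eqref{bog} and \eqref{bogloc}, since $W=-\frac12$ on $SO(3)$ and $1+2W(b_\la I)=E_\la$.

If $f(\infty)=0$ and $\|f'\|<\infty$, then $|f|^2\sinh r\to0$ at infinity. Using $\sinh r\le\cosh r$ and integrating by parts, we get
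\begin{equation}\label{poin}
\int_R^\infty|f|^2\sinh r\,dr\le4\int_R^\infty|f'|^2\sinh r\,dr .
\end{equation}
Apply this to $f=M-b_\la I$. Since $|[\Om,M]|\le2|f|$, we obtain \eqref{Jtail}.
\end{proof}

By \eqref{poin}, both $\E$ and $J$ are continuous on $(\X_\la,d)$. They are conserved by solutions. Indeed, \eqref{ym} and \eqref{gauss} show that the time derivatives of their densities are the $r$-derivatives of
\[
\sinh r\,\langle\Pi,M'\rangle\qquad\text{and}\qquad\sinh r\,\langle M',[\Om,M]\rangle-(\n_3\times A_0)\cdot G .
\]
Both fluxes are integrable at infinity, because $A_0=O(e^{-3r/2})$. At the origin the first vanishes by smoothness. The second is $O(r|M'|+r|A_0|)$, so its average over $(\rho,2\rho)$ tends to zero as $\rho\to0$. Solutions also remain in $\X_\la$: smoothness gives $B=O(r^2)$ locally uniformly in time, and $M_t=\Pi-\hat A_0M$ preserves $M(t,\infty)$.

\subsection{Compactness}

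\begin{lem}\label{l:comp}
Let $u_n\in\X_\la$ satisfy $J(u_n)\to j$ and $\E(u_n)\to E<1+\frac14|j|$. After passing to a subsequence, there is $u\in\X_\la$ such that $M_n\to M$ uniformly on each $[\rho,\infty)$, $\rho>0$, and
\begin{equation}\label{split}
\E(u)+\tfrac14|j-J(u)|\le E .
\end{equation}
If $\E(u)=E$, then $d(u_n,u)\to0$.
\end{lem}

\begin{proof}
By Lemma \ref{l:basic}(i), we may assume that $M_n\to M$ boundedly, and uniformly on each $[\rho,\infty)$. We may also assume that the four curvature components converge weakly in the weighted $L^2$ spaces. The Gauss constraint passes to the limit, so $u$ is a state. Moreover $J_R(u_n)\to J_R(u)$ for each $R$. By \eqref{Jtail}, for $0<\rho<R$,
\[
E\ge\liminf_n\E(u_n;0,\rho)+\E(u;\rho,R)+\tfrac14|j-J_R(u)| .
\]
Letting $\rho\to0$ and $R\to\infty$ gives \eqref{split}.

Suppose $u\notin\X_\la$. Then $W(M(\rho))\to0$ as $\rho\to0$, so by \eqref{bogloc} the first term on the right contributes at least $1$. Since $\E(u)\ge\frac14|J(u)|$ by \eqref{Jtail}, we get $E\ge1+\frac14|j|$, a contradiction. The last assertion follows from weak convergence together with convergence of the norms.
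\end{proof}

\section{The operator $L_\la$: analysis of the spectrum}\label{s:spec}

Write $m=m_\la$, so that $m'=-2m(1-m)/\sinh r$. Define
\[
\Q(f)=\int_0^\infty\Big(\frac{|f'|^2}{m^2\sinh r}+\frac{8|f|^2}{\sinh^3r}\Big)dr,\qquad
\D(f)=\int_0^\infty\frac{|f|^2}{m^2\sinh r}\,dr .
\]
Put $f=m\sinh^{1/2}r\,y$ and $h=\frac12\coth r-2(1-m)/\sinh r$. Then $\D(f)=\int|y|^2\,dr$, and the first term of $\Q(f)$ is $\int|y'+hy|^2\,dr$. A computation gives
\[
h^2-h'=\frac14+\frac{\frac34-4(1-m)(\cosh r-1)}{\sinh^2r}.
\]
Hence $\Q$ is the quadratic form of $L_\la$, and $\nu_\la^2=\inf\Q/\D$. The infimum may be taken over $C_c^\infty(0,\infty)$ or, by cutting off, over all $f$ with $\Q(f)<\infty$.

\begin{proof}[Proof of Theorem \ref{t:spec}]
The potential in \eqref{L} equals $\frac14+\frac{35}4\sinh^{-2}r$ plus a bounded decaying term. This term vanishes for $\la=0$ and is continuous in $\la$ in the uniform norm. Thus the essential spectrum is $[\frac14,\infty)$, $\nu_0=\frac12$, and $\nu_\la$ is continuous. If $\nu_\la<\frac12$, then $\nu_\la^2$ is a simple isolated eigenvalue, and it is positive because $\Q>0$. The potential is strictly increasing in $m$, hence strictly decreasing in $\la$. This gives the monotonicity statements.

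Now take $f=(1-m)^2$, for which $f'=4mf/\sinh r$. Substitute $x=\la^2\tanh^2(r/2)$. Then $dr/\sinh r=dx/2x$ and $\sinh^{-2}r\le\la^2/4x$, so
\begin{equation}\label{test}
\Q(f)=24\int_0^\infty\frac{(1-m)^4}{\sinh^3r}\,dr\le3\la^2\int_0^\infty\frac{x^2\,dx}{(1+x)^4}=\la^2 .
\end{equation}
On the other hand,
\[
\D(f)=\frac12\int_0^{\la^2}\frac{x^3\,dx}{(1+x)^2}>\frac12\int_0^{\la^2}(x-2)\,dx=\frac{\la^2(\la^2-4)}4 .
\]
This proves the upper bound for $\nu_\la^2$, and therefore $\la_c^2<68$.

Finally, let $\mathsf A=\partial_r-\frac12\coth r-2(2m-1)/\sinh r$. After conjugation by $\sinh^{1/2}r$, the linearization of \eqref{eq} at $Q_\la$ is $\mathsf A^*\mathsf A$, and
\[
\mathsf A\mathsf A^*=L_\la+\frac{4m(\cosh r-1)}{\sinh^2r}.
\]
The nonzero eigenvalues of $\mathsf A^*\mathsf A$ and $\mathsf A\mathsf A^*$ agree, so $\nu_\la<\mu_\la$.
\end{proof}

\section{Minimizers and rotating solutions}\label{s:rot}

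\begin{prop}\label{p:rot}
Let $j>0$, $u\in\M_{\la,j}$, and $\om=2T(u)/j$. Then $e^{\om t\Om}\cdot u$ is a solution. If $0<\la<\infty$, it is not gauge equivalent to a time-independent connection.
\end{prop}

\begin{proof}
\emph{Step 1: the equations for $r>0$.} Let $\mathcal A$ be the completion of $C_c^\infty((0,\infty);\R^3)$ in the norm $\|\sinh r\,a'\|$. Hardy's inequality on $\Hp^4$ gives $\|a\|\le C\|\sinh r\,a'\|$. Define
\[
\mathcal I(M)=\min_{a\in\mathcal A}\Big(\tfrac14\|\sinh r\,a'\|^2+\|[\Om,M]+\hat aM\|^2\Big).
\]
Let $a$ be the unique minimizer, and put $\Pi^0=[\Om,M]+\hat aM$ and $G^0=\frac14\sinh^3r\,a'$. The Euler--Lagrange equation for $a$ is the Gauss constraint for $(M,\Pi^0,G^0)$.

For any state $(M,\Pi,G)$, the constraint gives $\int\langle\Pi,\hat aM\rangle\sinh r\,dr=-\int G\cdot a'\,dr$. Hence
\[
J=\int_0^\infty\Big(\langle\Pi,\Pi^0\rangle\sinh r+\frac{4\,G\cdot G^0}{\sinh^3r}\Big)dr .
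\]
It follows that $J^2\le2T\,\mathcal I(M)$, with equality when $(\Pi,G)$ is a multiple of $(\Pi^0,G^0)$, and only then if $\mathcal I(M)>0$. So our minimizer satisfies
\[
(\Pi,G)=\om(\Pi^0,G^0),\qquad\om=j/\mathcal I(M)=2T/j,
\]
and $M$ minimizes $V+j^2/(2\mathcal I)$.

Under a variation of $M$ supported in a compact subset of $(0,\infty)$, the coercive quadratic problem for $a$ depends smoothly on the parameter. Thus $\mathcal I$ is differentiable, and $V'=\frac12\om^2\mathcal I'$. This is exactly \eqref{ym} for
\[
M(t)=e^{\om t\Om}Me^{-\om t\Om},\qquad A_0(t)=\om\,e^{\om t\Om}a .
\]
As solutions of a system of ordinary differential equations, $M$ and $a$ are smooth on $(0,\infty)$.

It remains to check the second equation in \eqref{gauss}. Let $\phi=\n_3+a$. At $t=0$ we have $D_tG=\om\,\phi\times G$. Put $Y=D_tG-\sinh r\,M\wedge M'$. We have $A_0'\times G=0$, and $M\wedge\nabla|B|^2=0$ by invariance under $SO(3)$. Therefore \eqref{ym} and the Gauss constraint give $Y'=0$. Near the origin $|Y|\le Cr(|\phi|+|M'|)$, so $\int_0^1|Y|^2\,dr/r<\infty$. Hence $Y=0$.

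\smallskip
\emph{Step 2: decay at the origin.} We work in a small interval $(0,r_0)$ on which $M$ is close to $SO(3)$. The Gauss constraint reads
\[
\tfrac14\Delta_{\Hp^4}\phi=\sinh^{-2}r\ M\wedge(\hat\phi M-M\Om).
\]
Since $|\hat\phi M|\ge|\phi|$, the scalar product of the right side with $\phi$ is nonnegative where $|\phi|$ is large. So for large $C_1$ the function $(|\phi|-C_1)_+$ is subharmonic on the punctured ball and vanishes on its boundary. It lies in $H^1$, and a point has zero capacity, so it vanishes. Thus $\phi$, $\Pi$ and $D_t\Pi$ are bounded, and $G=O(r^2)$.

With $s=\log\tanh(r/2)$, the equations now give
\begin{equation}\label{ode}
M_{ss}=2\nabla|B|^2+O(e^{2s}),\qquad M\wedge M_s=O(e^{2s}).
\end{equation}
Let $N$ be the difference between $M$ and its nearest point on $SO(3)$. By \eqref{linB} with $m=1$, we have $\langle\nabla|B|^2,N\rangle\ge|N|^2$. The component of $M_s$ tangent to $SO(3)$ is $O(e^{2s}+|N||M_s|)$ by \eqref{ode}. Its normal component is $N_s+O(|N||M_s|)$. After decreasing $r_0$, we obtain
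\[
\partial_s\langle M_s,N\rangle\ge c\,(|M_s|^2+|N|^2)-Ce^{2s}.
\]
So $\Gamma(s)=\int_{-\infty}^s(|M_s|^2+|N|^2)$ satisfies $\Gamma\le C\Gamma_s+Ce^{2s}$, and decays exponentially as $s\to-\infty$. Using \eqref{ode} once more, we find $\kappa\in(0,1)$ and $R_0\in SO(3)$ such that
\begin{equation}\label{decay}
|M-R_0|+r|M'|\le Cr^\kappa,\qquad|\phi|+r|\phi'|\le C .
\end{equation}

\smallskip
\emph{Step 3: smoothness at the origin.} Pull the connection back by the rotation $\gamma\mapsto\exp(\om t\n_3)\gamma$, and apply the gauge transformation $\exp(-\om t\n_3)$. The result is
\[
\om(\phi-M\n_3)\,dt+M\vartheta .
\]
It is independent of $t$. It solves the Yang--Mills equation for a smooth stationary metric in which $\partial_t$ is timelike near $r=0$.

The flat connection $R_0\vartheta$ equals $h\,dh^{-1}$, where $h=q_0\gamma$ and $q_0\in SU(2)$ covers $R_0$. After the gauge transformation $h^{-1}$, \eqref{decay} shows that the Cartesian components of the connection are $O(r^{\kappa-1})$, with first derivatives $O(r^{\kappa-2})$. They therefore lie in $W^{1,p}$ for some $p>2$. Cutting off near the origin shows that the equation holds weakly across it.

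By Uhlenbeck's theorem \cite{Uh}, a $W^{1,p}$ connection on a four-dimensional ball, $p>2$, with small $L^2$ curvature can be put in Coulomb gauge by a $W^{2,p}$ gauge transformation. Apply this to the spatial part on a small ball. The stationary equation together with the Coulomb condition is an overdetermined elliptic system. To see this, let $\xi\ne0$ be a covector with $\xi(\partial_t)=0$. It is spacelike, so the kernel of the Yang--Mills symbol $A\mapsto|\xi|^2A-\langle\xi,A\rangle\xi$ consists of multiples of $\xi$. These are excluded by the Coulomb condition. The nonlinear terms have the form $A\partial A+A^3$, which is subcritical for $p>2$. The usual elliptic bootstrap gives smoothness.

\smallskip
\emph{Step 4: time dependence.} Let $0<\la<\infty$, and suppose that $M(t_1)\vartheta$ and $M(t_2)\vartheta$ are related by a gauge transformation $h$. Neither has a $dr$ component, so $h$ is independent of $r$. Letting $r\to\infty$, we see that $h$ fixes the connection $b_\la\vartheta$ on the sphere. The curvature of this connection has components $(b_\la^2-b_\la)\n_i$, which span $\mathfrak{su}(2)$. Hence $h=\pm1$ and $M(t_1)=M(t_2)$. But $J\ne0$ implies $[\Om,M]\not\equiv0$, so $M(t)$ is not constant.
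\end{proof}

\section{Existence and stability of rotating solutions}\label{s:ex}

\subsection{Coordinates near the instanton}
Fix $0<\la<\infty$ and write $m=m_\la$, $\nu=\nu_\la$. Constants in this subsection and the next depend on $\la$.

Let $\HH$ be the space of functions vanishing at infinity with norm $\|\sigma\|_\HH=\|\sigma'\|+\|\sigma/\sinh r\|$. It embeds in $L^\infty$ and in $L^2(\sinh r\,dr)$. Let $Z$ be the Hilbert space of quadruples $z=(\sigma,P,\alpha,g)$, where $\sigma,P$ take values in symmetric matrices and $\alpha,g$ take values in $\R^3$, with
\[
\|z\|_Z^2=\|\sigma'\|^2+\|\sigma/\sinh r\|^2+\|P\|^2+\|\alpha\|^2+\Q(g),\qquad\sigma\in\HH .
\]
Note that $|g|\le C\Q(g)^{1/2}\sinh r$.

To a small $z$ we associate a state as follows. Let $R(r)\in SO(3)$ solve $R'=R\hat\alpha$ with $R(\infty)=I$, and put
\[
S=mI+\sigma,\qquad M=RS,\qquad G=Rg,\qquad\Pi=R(P+\hat\beta).
\]
Here $\beta$ is determined by the Gauss constraint, which becomes
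\begin{equation}\label{beta}
(\tr S-S)\beta=\frac{g'+\alpha\times g}{\sinh r}-\sigma\wedge P .
\end{equation}
Since $m\ge b_\la>0$, the map $z\mapsto\beta\in L^2(\sinh r\,dr)$ is real analytic near $0$, with linear part $g'/(2m\sinh r)$. The resulting state lies in $\X_\la$. It depends continuously on $z$ in the metric $d$, by dominated convergence. Rotations act on $Z$ linearly and isometrically.

By \eqref{bog},
\begin{equation}\label{Ez}
\E-E_\la=\frac12\Big\|S'+\hat\alpha S-\frac{2B(S)}{\sinh r}\Big\|^2+\frac12\|P\|^2+\|\beta\|^2+2\Big\|\frac g{\sinh^2r}\Big\|^2 .
\end{equation}
Thus $\E$ is real analytic near $0\in Z$, and $\E-E_\la=q(z)+O(\|z\|_Z^3)$ for a quadratic form $q$. Write $\sigma=\sigma_0I+\sigma_2$ and $P=P_0I+P_2$, with $\sigma_2,P_2$ traceless. By \eqref{linB}, $q=q_0+q_1+q_2$, where
\begin{align*}
q_0&=\frac32\Big\|\sigma_0'-\frac{2(2m-1)}{\sinh r}\sigma_0\Big\|^2+\frac32\|P_0\|^2,\\
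q_1&=\|m\alpha\|^2+\frac14\Q(g),\\
q_2&=\frac12\Big\|\sigma_2'+\frac{2(1+m)}{\sinh r}\sigma_2\Big\|^2+\frac12\|P_2\|^2 .
\end{align*}
The angular momentum is exactly quadratic in these coordinates. Indeed,
\[
[\Om,M]=(\n_3-R\n_3)^{\wedge}M+R[\Om,\sigma],
\]
where $v^\wedge=\hat v$. By the Gauss constraint, the first term contributes $\int(\n_3-R\n_3)\cdot G'\,dr$ to $J$. Integrating by parts, we get $J=J^{(1)}+J^{(2)}$, where
\[
J^{(1)}=\int_0^\infty\alpha\cdot(\n_3\times g)\,dr,\qquad J^{(2)}=\int_0^\infty\langle P_2,[\Om,\sigma_2]\rangle\sinh r\,dr .
\]

\begin{lem}\label{l:quad}
We have $q(z)\simeq\|z\|_Z^2$ and $q\ge\min(\nu,\frac14)|J|$. If $\nu<\frac14$, the form $q-\nu J$ has a two-dimensional kernel $K$, on which $e^{\theta\Om}$ acts by rotation through the angle $\theta$, and
\[
(q-\nu J)(z)\ge c\,\dist(z,K)^2 .
\]
\end{lem}

\begin{proof}
The first term of $q_0$ is a multiple of the quadratic form of the linearization of \eqref{eq}. By \cite[Section 3.3]{LOS}, the spectrum of that operator does not meet $(-\infty,0]$. Its potential differs from $4\sinh^{-2}r$ by a bounded function, so $q_0$ is coercive.

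Expanding the square in $q_2$ and using $m'\le0$ gives
\[
2q_2\ge\|\sigma_2'\|^2+4\|\sigma_2/\sinh r\|^2+\|P_2\|^2 .
\]
Together with \eqref{poin}, this yields $|J^{(2)}|\le4\|P_2\|\|\sigma_2'\|\le4q_2$. Finally,
\[
q_1-\nu J^{(1)}=\Big\|m\alpha-\frac{\nu\,\n_3\times g}{2m\sinh r}\Big\|^2+\frac14\Big(\Q(g)-\nu^2\D(\n_3\times g)\Big)\ge0,
\]
and likewise with $\alpha$ replaced by $-\alpha$. This proves the first sentence.

If $\nu<\frac14$, then $q_2-\nu J^{(2)}\ge(1-4\nu)q_2$. Let $f_\la$ be the ground state of $\Q$ relative to $\D$. The last display vanishes exactly when $g=f_\la v$ with $v\perp\n_3$, and $\alpha=\nu\,\n_3\times g/(2m^2\sinh r)$. It is coercive modulo this kernel because $\nu^2$ is a simple isolated eigenvalue.
\end{proof}

\begin{lem}\label{l:chart}
Every $u\in\X_\la$ with $\E(u)-E_\la$ sufficiently small arises from a unique small $z\in Z$, and $\|z\|_Z^2\le C(\E(u)-E_\la)$.
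\end{lem}

\begin{proof}
Suppose $\E(u_n)\to E_\la$. Since $E_\la<1$, Lemma \ref{l:comp} applies along a subsequence. By \eqref{bog}, the limit has $\Pi=G=0$ and solves $M_s=2B(M)$, with $M=b_\la I$ at $s=0$. By uniqueness for this equation the limit is $u_\la$. Hence $d(u_n,u_\la)\to0$, and $M_n\to mI$ uniformly away from $r=0$. Near $r=0$, Lemma \ref{l:basic}(i) shows that $M_n$ is uniformly close to $SO(3)$.

Thus, if $\e^2=\E(u)-E_\la$ is small, then $M$ has a polar decomposition $M=R(mI+\sigma)$ with $R\in SO(3)$ and $\|\sigma\|_{L^\infty}$ small. Define $\alpha,g,P,\beta$ as above. Finiteness of the energy gives $\sigma\in\HH$ and $\|\alpha\|<\infty$.

The expression inside the first norm in \eqref{Ez} differs from its linear part by $\hat\alpha\sigma-2\cof\sigma/\sinh r$. The norm of this error is at most $C\|\sigma\|_{L^\infty}(\|\alpha\|+\|\sigma\|_\HH)$. By the coercivity of $q$ we can absorb it, and we get $\|\alpha\|+\|\sigma\|_\HH\le C\e$. Next, \eqref{Ez} bounds $\|P\|$, $\|\beta\|$ and $\|g/\sinh^2r\|$ by $C\e$. Lemma \ref{l:basic}(i) gives $|g|\le C\e\sinh r$, and then \eqref{beta} gives $\Q(g)\le C\e^2$.
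\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Let $\nu<\frac14$. Write $j=\e^2$ and $z=\e\zeta$. The constraint becomes $J(\zeta)=1$, and the energy becomes
\[
F(\e,\zeta)=\e^{-2}\big(\E(\e\zeta)-E_\la\big)=q(\zeta)+O(\e).
\]
This function is real analytic for bounded $\zeta$ and small $\e$, including $\e=0$. On $K$ we have $J=q/\nu$, which is positive definite. Choose $\zeta_0\in K$ with $J(\zeta_0)=1$. Testing with $\zeta_0$ gives $e_\la(j)\le E_\la+j(\nu+C\e)$.

Fix a small $\eta>0$, and consider any state in $\X_\la$ with $J=j$ and $\E\le E_\la+j(\nu+\eta)$. By Lemma \ref{l:chart} it comes from a bounded $\zeta$. By Lemma \ref{l:quad}, $\dist(\zeta,K)^2\le C(\eta+\e)$. After a rotation $e^{\theta\Om}$ we can write
\[
\zeta=\tau\zeta_0+\zeta^\perp,\qquad\tau>0,\quad\zeta^\perp\in K^\perp\text{ small}.
\]
The constraint determines $\tau$ as an analytic function of $\zeta^\perp$, with $\tau(0)=1$. In these coordinates
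\[
F(0,\zeta)=\nu+(q-\nu J)(\zeta^\perp),
\]
which is uniformly convex. Hence for small $\e$ the function $F(\e,\cdot)$ is uniformly convex on a fixed ball in $K^\perp$. By the implicit function theorem it has a unique minimizer $\zeta^\perp(\e)=O(\e)$ there, and this minimizer is analytic in $\e$.

Therefore $\M_{\la,j}$ is a single orbit, and
\[
e_\la(j)=E_\la+j\,\Phi(\sqrt j),\qquad\Phi\text{ analytic},\quad\Phi(0)=\nu .
\]
Uniform convexity and continuity in $\e$ also give the following property.
\begin{equation}\label{PS}
\text{If }u_n\in\X_\la,\ J(u_n)\to j,\ \E(u_n)\to e_\la(j),\text{ then }d(u_n,\M_{\la,j})\to0 .
\end{equation}

Proposition \ref{p:rot} gives the solution in (i), as well as (ii). To identify its frequency, multiply the components $\Pi,G$ of $u_j$ by a factor $\theta$. This gives
\[
e_\la(\theta j)\le e_\la(j)+(\theta^2-1)T(u_j),
\]
with equality at $\theta=1$. Hence $\om_j=2T(u_j)/j=e_\la'(j)=\nu+O(\sqrt j)$. Part (iii) follows from the formula for $e_\la(j)$ and from $\|z\|_Z=O(\sqrt j)$, since $d$ is invariant under rotations. Finally, the electric energy in a ball is invariant under rotations and gauge transformations. It is positive for a large ball because $J\neq0$. \qed

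\subsection{Proof of Theorem \ref{t:large}}
Constants are now absolute.

\begin{lem}\label{l:upper}
For $2\le\la\le\infty$ and $0<j\le\frac18$,
\[
e_\la(j)-E_\la\le Cj\,(\la^{-1}+j^{1/3}).
\]
\end{lem}

\begin{proof}
For scalar functions $m,\theta,f$, with $m>0$ on the support of $f'$, consider
\[
M=m\,e^{\theta\hat\n_1},\qquad G=f\n_2,\qquad\Pi=\frac{f'}{2m^2\sinh r}\,\hat\n_2M .
\]
The Gauss constraint holds, and
\[
\E=V(mI)+\|m\theta'\|^2+\tfrac14\Q(f),\qquad J=\int_0^\infty f'\sin\theta\,dr,
\]
where $\Q$ is formed with this function $m$.

Let $\ell=\min(\la,j^{-1/3})$ and $\theta_0=(j\ell^3)^{1/2}\le1$. On $r\le1$ take
\[
m=m_\ell,\qquad\theta=\theta_0,\qquad f=\eta(1-m_\ell)^2 .
\]
On $r\ge2$ take $m=m_\la$ and $\theta=0$, with the convention $m_\infty=0$. Interpolate $m$ and $\theta$ on $[1,2]$ using a fixed cutoff, and keep $f$ constant for $r\ge1$. This state lies in $\X_\la$. The condition $J=j$ determines $\eta$, and $\eta\le Cj/\theta_0$.

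Both $m_\ell$ and $m_\la$ are $O(\ell^{-2})$ in $C^1([1,2])$. By \eqref{bog}, $V(mI)-E_\la$ vanishes if $\ell=\la$. Otherwise it is at most $C\ell^{-4}=Cj/\ell$. Next, $\|m\theta'\|^2\le C\ell^{-4}\theta_0^2=Cj/\ell$. By \eqref{test}, $\Q(f)\le C\eta^2\ell^2\le Cj/\ell$. Adding these bounds proves the lemma.
\end{proof}

Choose $\delta$ so small that $\e:=e_\la(j)-E_\la<j/8$ throughout the range of Theorem \ref{t:large}. Let $u_n\in\X_\la$ satisfy $J(u_n)\to j$ and $\E(u_n)\to e_\la(j)$. Since $E_\la\le1$, Lemma \ref{l:comp} gives a limit $u\in\X_\la$. With $j_1=J(u)$, it satisfies
\begin{equation}\label{dich}
T(u)\le\E(u)-E_\la\le\e-\tfrac14|j-j_1| .
\end{equation}
We claim that $j_1=j$. Certainly $j_1>0$, as $\e<j/4$. Multiplying $\Pi$ and $G$ by $j/j_1$ produces a state with angular momentum $j$. If $j_1>j$, its energy is at most $\E(u)<e_\la(j)$, which is impossible. If $j_1<j$, its energy exceeds $E_\la$ by at most $(j/j_1)^2(\E(u)-E_\la)$. Then \eqref{dich} gives
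\[
\e\,\frac{j_1^2}{j^2}\le\e-\frac14(j-j_1).
\]
Dividing by $j-j_1$, we get $\frac14\le\e(j+j_1)/j^2\le2\e/j$, a contradiction.

So $J(u)=j$ and $\E(u)=e_\la(j)$. By Lemma \ref{l:comp} the convergence is strong. Hence $\M_{\la,j}$ is nonempty and compact, and \eqref{PS} holds. Proposition \ref{p:rot} gives the solutions. Their frequencies satisfy $0<\om=2T/j\le2\e/j$, and Lemma \ref{l:upper} completes the proof. \qed

\subsection{Proof of Theorem \ref{t:stab}}
Suppose (i) fails. Then there are solutions $u_n$ and times $t_n$ such that $d(u_n(0),\M_{\la,j})\to0$, while $d(u_n(t_n),\M_{\la,j})$ stays bounded below. Since $\E$ and $J$ are continuous and conserved, and $\M_{\la,j}$ is compact, we have $\E(u_n(t_n))\to e_\la(j)$ and $J(u_n(t_n))\to j$. This contradicts \eqref{PS}.

For (ii), Lemma \ref{l:basic}(i) and \eqref{bogloc} give $\E(u(t);0,R)\ge E_\la-Ce^{-R/2}$ for $R\ge1$, with $C$ depending only on the energy. By \eqref{Jtail},
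\[
|J_R(u(t))|\ge|J|-4(\E-E_\la)-Ce^{-R/2}.
\]
Under \eqref{trap}, the right side is a positive constant once $R$ is large. On the other hand, \eqref{poin} gives $|J_R(u(t))|^2\le C\int_0^R|\Pi(t)|^2\sinh r\,dr$. \qed

\end{document}
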